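\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\M}{\mathrm{M}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\begin{document}

\begin{center}
{\LARGE \bf A short proof of the multishadowing criterion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cherkashin and Kryzhevich proved that a homeomorphism of a compact metric space has the multishadowing property exactly when its minimal points are dense in the chain recurrent set. They also related this property to almost invariant networks and to invariant measures of full support. We derive their whole theorem from three lemmas of a few lines each. The main step is to regard finitely many tracing orbits as one orbit of a Cartesian power of the system. Their theorem on shadowing along a set of positive upper density is also reproved, without measures and with a density bound independent of the pseudotrajectory.
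\end{abstract}

\textbf{Keywords:} multishadowing, minimal points, chain recurrence, almost invariant networks, product systems.

\section{Introduction}

A system has the shadowing property if every trajectory computed with small enough errors stays near an exact one; see [10] for the general theory. This property restricts the recurrence of the system. Moothathu [9] showed that it makes minimal points dense in the nonwandering set. Kawaguchi [7] showed that limit shadowing makes them dense in the chain recurrent set.

Weaker kinds of tracing are much more common. Kryzhevich [8] found that, for any continuous map of a compact metric space, a sufficiently precise pseudotrajectory is close to some exact trajectory at infinitely many instants. Cherkashin and Kryzhevich [3] improved this to a set of instants of positive upper density. They also introduced multishadowing, in which finitely many orbits share the work of tracing. Their main theorem characterizes this property by density of minimal points in the chain recurrent set, and describes the nonwandering systems that have it.

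Our aim is a short proof of that theorem. The hard direction is to produce a minimal point from finitely many tracing orbits. In [3] the orbits are discarded one at a time, with a passage to the limit at each step, until a point with syndetic returns appears; then the $\omega$-limit set of that point is decomposed. We keep all $n$ orbits and choose one minimal set in $X^n$. For the other direction we note that a point which is not chain recurrent has a neighborhood that no sufficiently precise pseudotrajectory visits twice.

Section 2 fixes the terminology, and Section 3 states the two theorems and the three lemmas. Partial shadowing is treated in Section 4. The lemmas are proved in Sections 5--7 and the main theorem in Section 8; these sections do not use Section 4. Section 9 compares the proofs with earlier ones and names the sources of the ideas. All references to [3] are to its arXiv text.

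\section{Definitions}

Throughout, $(X,\rho)$ is a nonempty compact metric space and $T:X\to X$ is continuous. We write $B_r(x)$ for an open ball and $U_r(A)$ for the open $r$-neighborhood of a set $A$.

\head{Definition 2.1.} A finite or infinite sequence $\{x_k\}$ is a \emph{$d$-pseudotrajectory} if its consecutive terms satisfy $\rho(T(x_k),x_{k+1})\le d$. The \emph{chain recurrent set} $\CR$ consists of the points $x$ that admit, for each $d>0$, a $d$-pseudotrajectory $x=x_0,\ldots,x_p=x$ with $p\ge1$.

\head{Definition 2.2.} The \emph{nonwandering set} $\Omega$ is the complement of the union of all open sets $V$ such that $T^k(V)\cap V=\emptyset$ for every $k\ge 1$.

\head{Definition 2.3.} A set $Y$ is \emph{invariant} if $T(Y)\subset Y$. A nonempty closed invariant set $Y$ is \emph{minimal} if no proper subset has these three properties or, equivalently, if the forward orbit of each of its points is dense in $Y$. The union of all minimal sets is denoted by $\M$; its elements are the \emph{minimal points}.

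\head{Definition 2.4.} We consider four classes of systems $(X,T)$ in which $T$ is a homeomorphism.
\begin{itemize}
\item $\mathrm{NW}$ (\emph{nonwandering systems}): $\Omega=X$.
\item $\mathrm{Br}$ (\emph{Bronstein condition}): $\overline{\M}=X$.
\item $\mathrm{Q}$ (\emph{almost invariant networks}): for each $\varepsilon>0$ there is a finite set $A$ such that $T^k(A)$ meets every closed ball of radius $\varepsilon$, for every $k\in\mathbb Z$.
\item $\mathrm{W}$ (\emph{multishadowing}): for each $\varepsilon>0$ there is $d>0$ such that every infinite $d$-pseudotrajectory $\{x_k\}$ admits a finite set $A$ with $\rho(x_k,T^k(A))\le\varepsilon$ for all $k$.
\end{itemize}
In the last item $k$ may range over the nonnegative integers or over $\mathbb Z$. The proof below applies to either convention.

\medskip
Only two classical facts from dynamics are quoted. Both hold for every continuous map of a compact metric space.
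\begin{itemize}
\item[(B)] Each nonempty closed invariant set contains a minimal set (Birkhoff; this is immediate from Zorn's lemma).
\item[(KB)] Each nonempty closed invariant set carries an invariant Borel probability measure (Krylov and Bogolyubov, see [6, Theorem 4.1.1]).
\end{itemize}
The second fact is needed only for item 2 of Theorem 3.3.

\section{Main results}

The two theorems are numbered as in [3].

\head{Theorem 3.1.} \emph{Let $T$ be continuous and $\varepsilon>0$. There are $d>0$ and $c>0$ such that every $d$-pseudotrajectory $\{x_k\}_{k\ge0}$ admits a point $y\in\M$ with}
$$\limsup_{N\to\infty}\frac{\#\{k\in[0,N]:\rho(x_k,T^k(y))<\varepsilon\}}{N}\ge c.$$

\head{Remark 3.2.} In [3] this upper density is shown to be positive. Here the bound $c$ is common to all $d$-pseudotrajectories.

\medskip
The main theorem is the following.

\head{Theorem 3.3.} \emph{For homeomorphisms of compact metric spaces:
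\begin{enumerate}
\item $\mathrm Q=\mathrm{Br}=\mathrm W\cap\mathrm{NW}$;
\item each system in $\mathrm Q$ has an invariant Borel probability measure with support $X$;
\item $(X,T)\in\mathrm W$ if and only if $\CR=\overline{\M}$.
\end{enumerate}}

It rests on three lemmas, valid for any continuous $T$. The first produces finite sets from minimal points, and the second goes back.

\head{Lemma 3.4.} \emph{For each $\varepsilon>0$ there are a finite set $A\subset\M$ and an open set $U\supset\overline{\M}$ such that
$$U\subset U_\varepsilon(T^k(A)) \eqno(3.1)$$
for all $k\ge0$, and for all $k\in\mathbb Z$ if $T$ is a homeomorphism.}

\head{Lemma 3.5.} \emph{Let $F\subset X$ be closed and $A\subset X$ be finite. If $T^k(A)$ meets $F$ for every $k\ge0$, then $F$ contains a minimal point.}

\head{Lemma 3.6.} \emph{For each $x\notin\CR$ there are $d>0$ and an open set $V\ni x$ such that any $d$-pseudotrajectory has $x_k\in V$ for at most one index $k$.}

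\section{Partial shadowing. Proof of Theorem 3.1}

Take $A$ and $U$ from Lemma 3.4. For $n\ge1$, let $E_n$ be the set of sequences $\{z_k\}_{k\ge0}$ in $X\setminus U$ such that $z_0,\ldots,z_n$ is a $1/n$-pseudotrajectory. These sets decrease and are compact in the product topology. A common element would be an exact orbit in the closed set $X\setminus U$. By (B) its closure would contain a minimal point, although $\M\subset U$. Hence some $E_n$ is empty. Put $d=1/n$.

Let $\{x_k\}$ be a $d$-pseudotrajectory. Among any $n+1$ consecutive terms one lies in $U$: otherwise these terms, with the last one repeated forever, would form an element of $E_n$. So $\{k:x_k\in U\}$ has upper density at least $1/(n+1)$. By (3.1), this set is covered by the sets
$$\{k:\rho(x_k,T^k(y))<\varepsilon\},\qquad y\in A.$$
Upper density is finitely subadditive, so one of them has upper density at least $c=1/((n+1)\,\#A)$. $\square$

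\section{Proof of Lemma 3.4}

Let $y$ belong to a minimal set $Y$, and put $B=B_{\varepsilon/2}(y)$. Every orbit in $Y$ enters $B$, so by compactness $Y\subset\bigcup_{j=0}^nT^{-j}(B)$ for some $n$. Put $A_y=\{y,T(y),\ldots,T^n(y)\}\subset\M$. Since $T^k(y)\in Y$, the set $T^k(A_y)$ meets $B$, and therefore $B\subset U_\varepsilon(T^k(A_y))$. For a homeomorphism this includes negative $k$, because $T(Y)=Y$ by minimality.

Finitely many such balls cover $\overline{\M}$. Let $U$ be their union, and let $A$ be the union of the corresponding sets $A_y$. $\square$

\section{Proof of Lemma 3.5}

Write $A=\{a_1,\ldots,a_n\}$ and let $T\times\cdots\times T$ act on $X^n$. The points having at least one coordinate in $F$ form a closed set. It contains the forward orbit of $(a_1,\ldots,a_n)$, hence the closure of that orbit, and hence, by (B), a minimal set $Y\subset X^n$. Thus $\pi(Y)$ meets $F$ for some coordinate projection $\pi$. The set $\pi(Y)$ is minimal for $T$: it is compact and invariant, and every forward orbit in it is the image of a dense orbit in $Y$. $\square$

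\section{Proof of Lemma 3.6}

Choose $d>0$ so that no $3d$-pseudotrajectory with at least one step leads from $x$ to $x$. Put
$$V=B_d(x)\cap T^{-1}\bigl(B_d(T(x))\bigr).$$
Suppose that a $d$-pseudotrajectory has $x_i,x_j\in V$ with $i<j$. Then $\rho(T(x),T(x_i))<d$ and $\rho(x_j,x)<d$. So $x,x_{i+1},\ldots,x_{j-1},x$ is a $3d$-pseudotrajectory, also when $j=i+1$. This contradicts the choice of $d$. $\square$

\section{Proof of Theorem 3.3}

A minimal point returns to each of its neighborhoods, and $\Omega$ is closed. Together with Lemma 3.6, applied to exact orbits, this gives the familiar inclusions
$$\overline{\M}\subset\Omega\subset\CR. \eqno(8.1)$$

\head{Item 3, necessity.} Let $(X,T)\in\mathrm W$, $x\in\CR$ and $\varepsilon>0$, and let $F$ be the closed $\varepsilon$-ball about $x$. Take $d$ from the definition of $\mathrm W$ and repeat periodically a $d$-pseudotrajectory $x=x_0,\ldots,x_p=x$. Multishadowing gives a finite set $A$ such that $T^k(A)$ meets $F$ whenever $k$ is a positive multiple of $p$. Then the finite set $A'=T(A)\cup\cdots\cup T^p(A)$ satisfies $T^k(A')\cap F\ne\emptyset$ for all $k\ge0$. By Lemma 3.5, $F$ contains a minimal point. As $\varepsilon$ is arbitrary, $x\in\overline{\M}$, and (8.1) gives $\CR=\overline{\M}$.

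\head{Item 3, sufficiency.} Let $\CR=\overline{\M}$ and $\varepsilon>0$. Take $A$ and $U$ from Lemma 3.4. The compact set $X\setminus U$ misses $\CR$, so it is covered by finitely many, say $m$, of the open sets from Lemma 3.6. Let $d>0$ be no larger than any of their constants. A $d$-pseudotrajectory then has $x_k\notin U$ for at most $m$ indices $k$. For each such index add the point $T^{-k}(x_k)$ to $A$. The enlarged set traces these terms exactly, and it traces all other terms within $\varepsilon$ by (3.1). Thus $(X,T)\in\mathrm W$.

\head{Item 1.} If $\overline{\M}=X$, then $U=X$ in Lemma 3.4, so $\mathrm{Br}\subset\mathrm Q$. Lemma 3.5, applied to closed balls, gives $\mathrm Q\subset\mathrm{Br}$. By item 3, a system belongs to $\mathrm W\cap\mathrm{NW}$ exactly when all three sets in (8.1) equal $X$, that is, when $\overline{\M}=X$.

\head{Item 2.} By item 1 and separability, there is a sequence of minimal sets $Y_1,Y_2,\ldots$ (repetitions allowed) with dense union. By (KB), each $Y_i$ carries an invariant probability measure $\mu_i$. Put $\mu=\sum_{i\ge1}2^{-i}\mu_i$. A nonempty open set $V$ meets some $Y_i$, and then the sets $T^{-j}(V)$, $j\ge0$, cover $Y_i$. Each of them has measure $\mu(V)$, while $\mu(Y_i)>0$. Hence $\mu(V)>0$, and the support of $\mu$ is $X$. $\square$

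\section{Discussion}

Several steps come from [3]. Lemma 3.4 is essentially the construction of [3, Section 5], which rests on the classical fact that minimal points return with bounded gaps. The periodic pseudotrajectory and the passage from $A$ to $A'$ appear in [3, Section 7], and the final pigeonhole step of Theorem 3.1 appears in [3, Section 4].

The other devices also have precedents. Taking a minimal set in the closure of one tracing orbit is Moothathu's argument [9, Theorem 1], reproduced in [7]; we run it in $X^n$. Lemma 3.5 is not claimed as a new fact. It also follows from two known results: some cell of a finite partition of $\mathbb N$ is piecewise syndetic (Brown [2]), and a compact set visited by an orbit along such a set contains a minimal point (Blokh and Fieldsteel [1]). Section 6 uses neither result, but it is close in spirit to Furstenberg's dynamical proof of the first [4, Chapter 1]. Moving the endpoints of a chain, as in Section 7, is standard; see for instance [7, Lemma 3.3]. Item 2 is proved by the usual argument that dense minimal points give a measure of full support; compare [5].

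The savings over [3] are as follows.
\begin{enumerate}
\item One application of (B) in $X^n$ replaces the induction, the repeated limits, the syndetic sets and the decomposition of an $\omega$-limit set in [3, Section 6].
\item Necessity is proved one ball at a time. There is no need to assemble a network and move it into $\CR$, or to prove $\CR=\Omega$ separately [3, Sections 7 and 10].
\item Sufficiency is a count over a finite cover. It takes no limits of pseudotrajectories and does not perturb a pseudotrajectory into $\overline{\M}$, as is done in [3, Section 9]. It also shows that $\#A+m$ orbits suffice for every $d$-pseudotrajectory. A uniform bound on the number of exceptional indices is announced in [3, Remark 9.2].
\item Theorem 3.1 needs no empirical measures, Riesz representation or weak-$*$ limits. Bounded gaps between visits to a neighborhood of $\overline{\M}$, stated in [3, Corollary 4.5] as a consequence of that theorem, are proved first and directly.
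\end{enumerate}

\head{Remark 9.1.} Theorem 3.3 remains true for all continuous maps if only $k\ge0$ is allowed in Definition 2.4. Indeed, the inverse of $T$ is then used only to trace a single exceptional term. So it is enough to have $\rho(x_k,T^k(X))<\varepsilon$ for all $k$ when $d$ is small.

Put $X_\infty=\bigcap_{n\ge0}T^n(X)$. By compactness, $T^L(X)\subset U_{\varepsilon/2}(X_\infty)$ for some $L$. By uniform continuity, for small $d$ every $d$-pseudotrajectory satisfies $\rho(x_{i+j},T^j(x_i))<\varepsilon/2$ whenever $i\ge0$ and $0\le j\le L$. If $k\le L$, take $i=0$ and $j=k$. If $k>L$, take $i=k-L$ and $j=L$; then $x_k$ lies within $\varepsilon$ of $X_\infty\subset T^k(X)$.

\section{Conclusion}

The multishadowing criterion reduces to two local statements. A point lies in $\overline{\M}$ exactly when each of its neighborhoods can be kept occupied at all times by finitely many orbits. A point outside $\CR$ has a neighborhood that a sufficiently precise pseudotrajectory visits at most once. If every point is of one of these two kinds, compactness gives multishadowing. If some point is of neither kind, periodic pseudotrajectories through it show that multishadowing fails.

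\begin{thebibliography}{99}
\bibitem{r1} A.\,Blokh, A.\,Fieldsteel, \emph{Sets that force recurrence}, Proc. Amer. Math. Soc. \textbf{130} (2002), 3571--3578.
\bibitem{r2} T.\,C.\,Brown, \emph{An interesting combinatorial method in the theory of locally finite semigroups}, Pacific J. Math. \textbf{36} (1971), 285--289.
\bibitem{r3} D.\,Cherkashin, S.\,Kryzhevich, \emph{Weak forms of shadowing in topological dynamics}, Topol. Methods Nonlinear Anal. \textbf{50} (2017), 125--150; arXiv:1506.05835.
\bibitem{r4} H.\,Furstenberg, \emph{Recurrence in Ergodic Theory and Combinatorial Number Theory}, Princeton University Press, 1981.
\bibitem{r5} E.\,Glasner, B.\,Weiss, \emph{Sensitive dependence on initial conditions}, Nonlinearity \textbf{6} (1993), 1067--1075.
\bibitem{r6} A.\,Katok, B.\,Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1997.
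\bibitem{r7} N.\,Kawaguchi, \emph{On the shadowing and limit shadowing properties}, arXiv:1710.00313.
\bibitem{r8} S.\,G.\,Kryzhevich, \emph{Shadowing along subsequences for continuous mappings}, Vestnik St. Petersburg Univ. Math. \textbf{47:3} (2014), 102--104.
\bibitem{r9} T.\,K.\,S.\,Moothathu, \emph{Implications of pseudo-orbit tracing property for continuous maps on compacta}, Topology Appl. \textbf{158} (2011), 2232--2239.
\bibitem{r10} S.\,Yu.\,Pilyugin, \emph{Shadowing in Dynamical Systems}, Lecture Notes in Math. \textbf{1706}, Springer, 1999.
\end{thebibliography}
\end{document}
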